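\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\St}{St}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bv}[1]{[\![#1]\!]}

\begin{document}

\title{Pseudo P-points, splitting number and distributivity number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any ground model, a ccc poset makes $\mathfrak b=\mathfrak s$ as large as desired while every ultrafilter has $\aleph_1$ members with no pseudo-intersection. We find the exact hypothesis for the companion result in which $\mathfrak b$ stays small, and we give a model in which even $\mathfrak h$ is large.
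\end{abstract}

\maketitle

Two regular cardinals $\aleph_1\leq\kappa<\lambda$ are fixed for the whole paper. A function $\rho:[\gamma]^2\to\kappa$ is \emph{subadditive} if, for all $\alpha<\beta<\delta<\gamma$,
\begin{enumerate}
\item $\rho(\alpha,\delta)\leq\max\{\rho(\alpha,\beta),\rho(\beta,\delta)\}$,
\item $\rho(\alpha,\beta)\leq\max\{\rho(\alpha,\delta),\rho(\beta,\delta)\}$.
\end{enumerate}
We write $\Sub(\kappa,\lambda)$ for the statement that some subadditive $\rho:[\lambda]^2\to\kappa$ is \emph{unbounded}, meaning that its values on $[X]^2$ are cofinal in $\kappa$ for each cofinal $X\subset\lambda$. This follows from $\square(\lambda)$ (see \cite{LL,LR}), and it fails if $\lambda$ is weakly compact. It is not a standing assumption.

Ultrafilters are free and on $\omega$ unless we say otherwise. A pseudo-intersection of a family is an infinite set that is almost contained in each of its members, and $\pi p(\U)$ is the least size of a subfamily of the ultrafilter $\U$ that has none. We always have $\mathfrak p\leq\pi p(\U)\leq\mathfrak s$. The distributivity number $\mathfrak h$ is the least number of dense open subsets of $([\omega]^{\aleph_0},\subset^*)$ with empty intersection, and it satisfies $\mathfrak p\leq\mathfrak h\leq\min\{\mathfrak b,\mathfrak s\}$. By $\MA_{<\kappa}$ we mean Martin's Axiom for fewer than $\kappa$ dense sets.

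Brendle and Shelah \cite[Theorem 8]{BrS} found a model in which $\pi p(\U)<\mathfrak s$ for every $\U$. Dow and Shelah \cite{DS} made the gap arbitrary. Their hypothesis Hyp$(\kappa,\lambda)$ asks for $\kappa>\aleph_1$, $\lambda^{<\lambda}=\lambda$, and a square sequence on $\lambda$ avoiding a stationary set of ordinals of cofinality $\kappa$ on which $\diamondsuit$ holds. From it they obtain two ccc extensions with $\MA_{<\kappa}$, $\mathfrak s=\mathfrak c=\lambda$ and $\pi p(\U)=\kappa$ for all $\U$. The first has $\mathfrak b=\lambda$ and the second has $\mathfrak b=\kappa$. We prove three results, each of which allows $\kappa=\aleph_1$.
\begin{enumerate}
\item[(A)] With no hypothesis on the ground model, a ccc poset forces $\mathfrak b=\mathfrak s=\lambda$ and $\pi p(\U)=\kappa$ for all $\U$. The continuum can be any $\theta=\theta^{<\kappa}\geq\lambda$ (Theorem \ref{A}).
\item[(B)] The second model does need a hypothesis. If $\lambda^{<\kappa}=\lambda$, then it can be obtained by ccc forcing if and only if $\Sub(\kappa,\lambda)$ holds (Theorem \ref{B}).
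\item[(C)] It is consistent that $\MA_{<\kappa}$ holds, $\mathfrak h=\mathfrak c=\lambda$, and $\pi p(\U)=\kappa$ for all $\U$ (Theorem \ref{Cthm}). Of course $\mathfrak h$ cannot be replaced by $\mathfrak p$ here.
\end{enumerate}
Since Hyp$(\kappa,\lambda)$ implies $\square(\lambda)$, Theorem \ref{B} contains both theorems of \cite{DS}. In (A) we get $\mathfrak p=\kappa$, but we do not claim the full $\MA_{<\kappa}$ when $\kappa>\aleph_1$. The forcing for (C) has a preparatory step that is not ccc. We leave open the case $\kappa<\mathfrak b<\lambda$.

The proof of (A) replaces guessing by a group of automorphisms, and it uses the equivariant injective envelope of Hamana \cite{Ha}. Automorphisms of an iteration were used in \cite{GKMS} to keep $\mathfrak s$ small, and iterations carrying a finitely additive measure go back to \cite{Kam}. For (B) and (C) we keep the chains of $\kappa$ many models and the thin families of \cite{DS}, which build on \cite{BlS,BF}. We learned from \cite{BFM} that a matrix of almost disjoint sets can catch every ultrafilter, and from \cite{MS} that one can force with approximations to such an iteration. The necessity in (B) adapts a near coherence argument of \cite{BM}.

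\section{preliminaries}

We write $P\lessdot Q$ if $P$ is a complete suborder of $Q$. If $P$ belongs to a model $M$, then $P<_MQ$ means that $P$ is a suborder of $Q$ and that each maximal antichain of $P$ lying in $M$ is a maximal antichain of $Q$. Names for reals and for members of iterands are taken to be canonical, so in a ccc poset each mentions only countably many conditions.

\begin{proposition}[{\cite[Lemmas 10 and 13]{BF}}]\label{matrix}
If $P\lessdot P'$ and $P'$ forces $\dot Q<_{V[G\cap P]}\dot Q'$, then $P*\dot Q\lessdot P'*\dot Q'$. If two finite support iterations of limit length $\delta$ satisfy $P_\beta\lessdot P'_\beta$ for all $\beta<\delta$, then $P_\delta\lessdot P'_\delta$.
\end{proposition}

A \emph{measure} on a Boolean algebra $B$ is a finitely additive probability measure. We identify it with a Radon measure on the Stone space $\St(B)$. A measure on a subalgebra extends to the whole algebra, and an algebra with a strictly positive measure is ccc. A \emph{partial measure} is a measure on a subalgebra of $\mathcal P(\omega)$ that is defined and zero on the finite sets.

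\begin{definition}
For a partial measure $\mu$, the poset $\mathbb M(\mu)$ consists of the pairs $(t,x)$ with $t\subset\omega$ finite and $\mu(x)>0$. The pair $(t',x')$ extends $(t,x)$ if $t\subset t'\subset t\cup x$ and $x'\subset x$. For a free filter $D$, we write $\mathbb M(D)$ for $\mathbb M(\mu)$, where $\mu$ is $1$ on $D$ and $0$ on the dual ideal.

The poset $\mathbb L(D)$ consists of the trees $T\subset\omega^{<\omega}$ that have a stem $s$ such that $\{n:t^\frown n\in T\}\in D$ whenever $s\subset t\in T$. Smaller trees are stronger.
\end{definition}

The poset $\mathbb M(\mu)$ adds an infinite set that no member of $\dom(\mu)$ splits. Both $\mathbb M(D)$ and $\mathbb L(D)$ add a pseudo-intersection of $D$, and $\mathbb L(D)$ adds a dominating real. Fix positive reals $\varepsilon_t$, for $t\in[\omega]^{<\aleph_0}$, with sum $1$.

\begin{lemma}\label{weight}
The completion of $\mathbb M(\mu)$ has a measure $\nu$ with $\nu(t,x)\geq\varepsilon_t\mu(x)$ for every condition $(t,x)$.
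\end{lemma}

\begin{proof}
Let $X$ be the Stone space of $\dom(\mu)$ modulo the null sets, and let $Y$ be that of the completion. For fixed $t$, consider the closed set of all $(u,v)\in X\times Y$ such that $(t,x)\in v$ for each $x\in u$. It projects onto $X$, because $\{(t,x):x\in u\}$ is centered. So it carries a Radon measure with first marginal $\mu$. The second marginal $\nu_t$ satisfies $\nu_t(t,x)\geq\mu(x)$. Let $\nu=\sum_t\varepsilon_t\nu_t$.
\end{proof}

\section{the tools}

In this section and the next we fix a cardinal $\theta=\theta^{<\kappa}\geq\lambda$. Let $\Lambda$ be the ordinal product $\theta\cdot\lambda$, which has size $\theta$ and cofinality $\lambda$. The finite and cofinite subsets of $\omega$ form a group under symmetric difference. Let $\Gamma$ be the direct sum of $\Lambda$ copies of this group, written additively. For $S\subset\Lambda$, let $\Gamma_S$ consist of the $g\in\Gamma$ with $g(\alpha)=\emptyset$ for all $\alpha\notin S$. For $\beta<\Lambda$, let $\sigma_\beta\in\Gamma_{\{\beta\}}$ have value $\omega$ at $\beta$, and put
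\[\Delta_\beta=\{g\in\Gamma_{[\beta,\Lambda)}:g(\beta)\text{ is finite}\}.\]

A \emph{$\Gamma$-algebra} is a Boolean algebra $B$ on which $\Gamma$ acts by automorphisms. If $B$ is complete, then $\Gamma$ also acts on the $B$-names, and we identify names that are forced to be equal. A set $S$ \emph{supports} an element or a name if $\Gamma_{\Lambda\setminus S}$ fixes it. The $B$-names of members of $[0,1]$ are identified with the continuous functions $\St(B)\to[0,1]$, and each $b\in B$ is identified with its characteristic function.

\begin{definition}
A $\Gamma$-algebra is \emph{$\beta$-recurrent} if for each $b\neq0$ there is a $g\in\sigma_\beta+\Delta_\beta$ with $b\wedge gb\neq0$.
\end{definition}

A complete $\Gamma$-algebra is $\beta$-recurrent if and only if $\sigma_\beta$ fixes every element that is fixed by $\Delta_\beta$. For the forward direction, apply the definition to $c\setminus\sigma_\beta c$, where $c$ is fixed by $\Delta_\beta$. For the converse, consider $\bigvee\{hb:h\in\Delta_\beta\}$.

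Since $\Gamma$ is abelian, the Markov--Kakutani theorem gives the following.

\begin{proposition}\label{MK}
Each non-empty compact convex invariant set of measures on a $\Gamma$-algebra has an invariant member. In particular, an invariant measure on an invariant subalgebra has an invariant extension.
\end{proposition}

If $A$ and $\hat B$ are $\Gamma$-algebras, a \emph{$\hat B$-measure} on $A$ is a finitely additive equivariant map $\varphi$ from $A$ to the continuous functions $\St(\hat B)\to[0,1]$ with $\varphi(1)=1$.

\begin{proposition}[Hamana \cite{Ha}]\label{hamana}
Each $\Gamma$-algebra $B$ is an invariant subalgebra of a complete $\Gamma$-algebra $\hat B$ such that
\begin{enumerate}
\item[(I)] each $\hat B$-measure on an invariant subalgebra of a $\Gamma$-algebra $A$ extends to a $\hat B$-measure on $A$,
\item[(R)] the only $\hat B$-measure on $\hat B$ that is the identity on $B$ is the identity.
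\end{enumerate}
\end{proposition}

This is the Boolean form of the existence of injective envelopes for actions of discrete groups (see also \cite{HP}). The $\Gamma$-injective envelope of $C(\St(B))$ is the range of a unital positive projection on $\ell^\infty(\Gamma\times\St(B))$. It is therefore of the form $C(\St(\hat B))$ with $\hat B$ complete. The $\hat B$-measures on $A$ correspond to the equivariant unital positive maps $C(\St(A))\to C(\St(\hat B))$, and (I) and (R) are the injectivity and the rigidity of the envelope.

\begin{lemma}\label{envelope}
Let $B$ be a complete $\Gamma$-algebra. Then
\begin{enumerate}
\item $B\lessdot\hat B$,
\item each strictly positive invariant measure on $B$ extends to such a measure on $\hat B$,
\item if $B$ is $\beta$-recurrent, then so is $\hat B$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that for each non-zero $a\in\hat B$ there are a non-zero $b\in B$ and $g_1,\dots,g_n\in\Gamma$ with
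\begin{equation}\label{cover}
b\leq g_1a\vee\dots\vee g_na.
\end{equation}
Otherwise $B$ embeds in $\hat B/J$, where $J$ is the invariant ideal generated by $a$. By (I), the identity on $B$ extends to a $\hat B$-measure on $\hat B/J$. Its composition with the quotient map vanishes at $a$, contrary to (R).

Suppose that $a$ is disjoint from all members of a maximal antichain $X$ of $B$. Some non-zero $b'\leq b$ lies below a member of each $g_kX$. Then $b'$ is disjoint from each $g_ka$, which contradicts \eqref{cover}. This proves (1). For (2), take an invariant extension $m$ by Proposition \ref{MK}. By \eqref{cover} we have $m(a)\geq m(b)/n>0$.

For (3), let $C$ be the algebra of elements of $\hat B$ that are fixed by $\Delta_\beta$. It is invariant because $\Gamma$ is abelian. Suppose that $b\in B$, $c\in C$ and $b\wedge c=0$. By (1), the element $\bar b=\bigvee\{hb:h\in\Delta_\beta\}$ is the same in $B$ and in $\hat B$, so $\bar b\wedge c=0$. Since $B$ is $\beta$-recurrent, $\sigma_\beta\bar b=\bar b$. Hence $b\wedge\sigma_\beta c=0$. By Sikorski's extension criterion, there is a homomorphism from the algebra generated by $B\cup C$ into $\hat B$ that is the identity on $B$ and agrees with $\sigma_\beta$ on $C$. It is equivariant, again because $\Gamma$ is abelian. By (I) it extends to a $\hat B$-measure on $\hat B$, and by (R) this is the identity. So $\sigma_\beta$ fixes each member of $C$.
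\end{proof}

\begin{definition}\label{system}
For $\alpha\leq\Lambda$, an \emph{$\alpha$-system} is a complete $\Gamma$-algebra $B$ of size at most $\theta$, together with $m$ and $\langle\dot c_\beta:\beta<\alpha\rangle$, such that
\begin{enumerate}
\item $m$ is a strictly positive invariant measure on $B$,
\item each element of $B$ has a support in $[\alpha]^{<\kappa}$,
\item $\dot c_\beta$ is a $B$-name of a subset of $\omega$, and $g\dot c_\beta=\dot c_\beta\mathbin{\triangle}g(\beta)$ for all $g\in\Gamma$,
\item $B$ is $\beta$-recurrent for all $\beta<\alpha$.
\end{enumerate}
A system $B'$ \emph{extends} $B$ if $B\lessdot B'$ and the action, the measure and the sequence of names of $B'$ extend those of $B$.
\end{definition}

A name of a real is determined by countably many Boolean values, so in an $\alpha$-system it too has a support in $[\alpha]^{<\kappa}$.

\begin{lemma}\label{limit}
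Let $\alpha\leq\Lambda$ be a limit ordinal and, for $\beta<\alpha$, let $B_\beta$ be a $\beta$-system extending the earlier ones. Then the completion of $\bigcup_{\beta<\alpha}B_\beta$ can be made into an $\alpha$-system extending them all.
\end{lemma}

\begin{proof}
The action extends uniquely to the completion. The union of the measures has an invariant extension, and this is strictly positive because the union of the algebras is dense. Density also gives (4). By the ccc, each element is the supremum of countably many members of the union. This gives (2) and the bound on the size.
\end{proof}

\begin{lemma}\label{measure}
Each $\alpha$-system $B$ extends to an $\alpha$-system $B'$ that has a name $\dot\mu$, with empty support, of a partial measure with domain $\mathcal P(\omega)\cap V[G\cap B]$.
\end{lemma}

\begin{proof}
Let $A$ be the $\Gamma$-algebra of $B$-names of subsets of $\omega$, modulo those that are forced to be finite. Embed $B$ in $A$ by sending $b$ to the name that equals $\omega$ below $b$ and $\emptyset$ below $-b$. By (I), the identity on $B$ extends to a $\hat B$-measure $\varphi$ on $A$.

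Let $\dot\mu$ be the name of the function that sends the value of $\dot x$ to the value of $\varphi(\dot x)$. If $b=\bv{\dot x=\dot y}$, then $\dot x\mathbin{\triangle}\dot y\leq-b$ in $A$, so $\varphi(\dot x)$ and $\varphi(\dot y)$ agree on $b$. Thus $\dot\mu$ is well defined. It is forced to be a partial measure, since disjoint sets have names forced to be disjoint and finite sets have names forced to be finite. It has empty support because $\varphi$ is equivariant.

Let $B'$ be the complete subalgebra of $\hat B$ generated by $B$ and the values $\bv{\varphi(\dot x)>q}$ for rational $q$. It is invariant, and Lemma \ref{envelope} gives $B\lessdot B'$ and clauses (1) and (4). A support of $\dot x$ also supports $\bv{\varphi(\dot x)>q}$. Since $\hat B$ is ccc, only countable operations are needed to generate $B'$. So (2) holds and $|B'|\leq\theta$.
\end{proof}

\begin{lemma}\label{step}
Let $B$ be an $\alpha$-system, $\alpha<\Lambda$, and let $\dot\mu$ be a $B$-name of a partial measure with a support $S\in[\alpha]^{<\kappa}$. Then $B$ extends to an $(\alpha+1)$-system that adds an $\mathbb M(\mu)$-generic over $V[G\cap B]$, and in which $c_\alpha$ is Cohen over $V[G\cap B]$.
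\end{lemma}

\begin{proof}
Let $K=\Gamma_{S\cup\{\alpha\}}$, and let $g\mapsto\bar g$ be the projection of $\Gamma$ onto $K$. For $k\in K$ put $\dot\mu_k=k\dot\mu$, so that $g\dot\mu_k=\dot\mu_{k+\bar g}$. Let $\dot Q$ name the finite support product of $2^{<\omega}$ and the posets $\mathbb M(\mu_k)$, $k\in K$. Let $B'$ be the completion of $B*\dot Q$, and let $\dot c_\alpha$ name the set added by $2^{<\omega}$.

A dense set of conditions consists of the triples $(b,s,r)$, where $0\neq b\in B$, $s\in2^{<\omega}$, and $r$ is a finite partial function on $K$ such that $r(k)$ names a member of $\mathbb M(\mu_k)$. Put $g(b,s,r)=(gb,s^g,r^g)$, where $s^g$ is $s$ with its values on $g(\alpha)$ reversed, and $r^g(k+\bar g)=g(r(k))$. This is an action by automorphisms, so it extends to $B'$. Clause (3) of Definition \ref{system} is immediate.

For (1), let $\dot w(s,r)$ name the product of $2^{-|s|}$ and the numbers $\varepsilon_t\mu_k(x)$, where $k\in\dom(r)$ and $r(k)=(t,x)$. Taking the product of the measures from Lemma \ref{weight}, we get a $B$-name $\dot\nu$ of a measure on the completion of $Q$ with $\dot\nu(s,r)\geq\dot w(s,r)$. For $a\in B'$, let $\dot a$ name its image in that completion, and set $m'(a)=\int\dot\nu(\dot a)\,dm$. Then $m'$ is a measure extending $m$, and for all conditions
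\[m'(b,s,r)\geq\int_b\dot w(s,r)\,dm .\]
The right side is positive, since the function $\dot w(s,r)$ is positive on a dense open set. It is unchanged when the condition is moved by a member of $\Gamma$. By Proposition \ref{MK}, some invariant extension of $m$ satisfies the same inequalities, and so (1) holds.

There are at most $\theta$ triples, and each has a support in $[\alpha+1]^{<\kappa}$. By the ccc, (2) holds and $|B'|\leq\theta$.

For (4), fix $\beta\leq\alpha$ and $(b,s,r)$. Choose $g\in\sigma_\beta+\Delta_\beta$ with $b\wedge gb\neq0$, taking $g=\sigma_\alpha$ if $\beta=\alpha$. A finite change to $g(\alpha)$ keeps $g$ in this coset and does not affect $gb$. So we may assume that $g(\alpha)$ is disjoint from $\dom(s)$, and that it differs from $k(\alpha)\mathbin{\triangle}k'(\alpha)$ for all $k,k'\in\dom(r)$. Then $s^g=s$, and $r$ and $r^g$ have disjoint domains. Hence $(b,s,r)$ is compatible with $g(b,s,r)$.
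\end{proof}

\section{$\pi p(\U)=\kappa$ and $\mathfrak b=\mathfrak s=\lambda$}

\begin{theorem}\label{A}
Let $\theta=\theta^{<\kappa}\geq\lambda$. There is a ccc poset forcing $\mathfrak p=\kappa$, $\mathfrak b=\mathfrak s=\lambda$, $\mathfrak c=\theta$, and $\pi p(\U)=\kappa$ for every ultrafilter $\U$.
\end{theorem}

\begin{proof}
We build a chain of $\alpha$-systems $B_\alpha$, $\alpha\leq\Lambda$, starting with the trivial algebra and using Lemma \ref{limit} at limits. To obtain $B_{\alpha+1}$ we apply Lemma \ref{step} in one of three ways. Let $\zeta<\lambda$.

If $\alpha=\theta\cdot\zeta$, we first apply Lemma \ref{measure} and use the name that it provides. This adds an infinite set that is not split by any set in $V[G\cap B_\alpha]$.

If $\alpha=\theta\cdot\zeta+1$, we identify $\omega$ with $\omega\times\omega$ and use the filter generated by the sets $\{(n,k):n\geq n_0,\ k>f(n)\}$, for $n_0\in\omega$ and $f\in\omega^\omega\cap V[G\cap B_\alpha]$. Its name has empty support. If $x$ is a pseudo-intersection of this filter, then $n\mapsto\min\{k:(\exists n'\geq n)\ (n',k)\in x\}$ is a dominating real.

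There are at most $\theta^{<\kappa}=\theta$ many $B_{\theta\cdot\zeta}$-names of sequences of fewer than $\kappa$ sets that generate a free filter, and each has a support in $[\theta\cdot\zeta]^{<\kappa}$. We use these filters at the remaining $\alpha<\theta\cdot(\zeta+1)$.

Let $B=B_\Lambda$. It is ccc, so it is the union of the $B_\alpha$ with $\alpha<\Lambda$, and any set of fewer than $\lambda$ reals is contained in an intermediate extension. The three kinds of steps give $\mathfrak s\geq\lambda$, $\mathfrak b\geq\lambda$ and $\mathfrak p\geq\kappa$. The Cohen reals $c_{\theta\cdot\zeta}$ give $\mathfrak b,\mathfrak s\leq\lambda$, and clearly $\mathfrak c=\theta$.

It remains to show that $B$ forces $\pi p(\dot\U)\leq\kappa$ whenever $\dot\U$ names an ultrafilter. Choose an increasing sequence $\langle\alpha_i:i<\kappa\rangle$ in $\Lambda$ such that
\[e_i=\bv{\dot c_{\alpha_i}\in\dot\U}\in B_{\alpha_{i+1}}.\]
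Let $\dot x_i$ name whichever of $c_{\alpha_i}$ and its complement is in $\U$. Suppose that some $q\neq0$ forces $\dot y$ to be a pseudo-intersection of $\{\dot x_i:i<\kappa\}$. Since $q$ and $\dot y$ have supports of size less than $\kappa$, there is an $i$ such that both are fixed by $\Gamma_{[\alpha,\alpha')}$, where $\alpha=\alpha_i$ and $\alpha'=\alpha_{i+1}$. We have
\[q\wedge e_i=q\wedge\bv{\dot y\subset^*\dot c_\alpha},\qquad q\wedge-e_i=q\wedge\bv{\dot y\subset^*\omega\setminus\dot c_\alpha}.\]
So these two elements are interchanged by each $g\in\Gamma_{[\alpha,\alpha')}$ for which $g(\alpha)$ is cofinite.

The projection $\pi$ of $B$ onto $B_{\alpha'}$ is equivariant, and $e_i\in B_{\alpha'}$. Hence each such $g$ also interchanges the disjoint elements $\pi(q)\wedge e_i$ and $\pi(q)\wedge-e_i$. Since $\Gamma_{[\alpha',\Lambda)}$ acts trivially on $B_{\alpha'}$, the same is true of every $g\in\sigma_\alpha+\Delta_\alpha$. By $\alpha$-recurrence both elements are $0$. Thus $\pi(q)=0$, a contradiction.
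\end{proof}

\section{the Laver and Mathias style posets}

From now on we treat two cases in parallel, called $\mathbb L$ and $\mathbb M$. We write $\mathbb Q(D)$ for $\mathbb L(D)$ or $\mathbb M(D)$, according to the case. The next notion is dual to that of a thin family of \cite{DS} in case $\mathbb L$, and to that of a very thin family in case $\mathbb M$.

\begin{definition}
A \emph{test} is a sequence $\langle H_n:n\in\omega\rangle$ of finite sets with $H_n\subset\omega\setminus n$. In case $\mathbb L$ we also require the sizes $|H_n|$ to be bounded. A set $A\subset\omega$ is \emph{thick} over a model $M$ if it includes a term of each test in $M$.
\end{definition}

By shifting the test, we see that a thick set includes $H_n$ for infinitely many $n$. In particular it has infinite intersection with each infinite subset of $\omega$ in $M$. In this section $M\subset N$ are models.

\begin{lemma}\label{small}
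Let $A\in N$ be thick over $M$, let $Q\in M$ be a poset, and let $K$ be $Q$-generic over $N$. Then $A$ is thick over $M[K]$.
\end{lemma}

\begin{proof}
Given a condition and a name $\langle\dot H_n\rangle\in M$ of a test, choose in $M$ extensions $q_n$ of the condition and sets $H_n$ with $q_n\Vdash\dot H_n=H_n$. Some $H_n$ is a subset of $A$.
\end{proof}

Let $D\in M$ be an ultrafilter of $M$. Let $\F\in N$ be a family of sets thick over $M$ that contains $\omega$ and is closed under finite intersections. Call $g\in\omega^\omega$ \emph{$D$-unbounded} if $\{k:g(k)\geq n\}\in D$ for all $n$. Call a set $R$ of pairs of finite subsets of $\omega$ \emph{$D$-large} if, for all $W\in D$ and $n\in\omega$, there is a $(t,H)\in R$ with $t\subset W$ and $H\cap n=\emptyset$.

\begin{definition}
In case $\mathbb L$, the family $\C(D,\F)$ consists of the members of $D$ and the sets $g^{-1}(A)$, where $g\in M$ is $D$-unbounded and $A\in\F$. In case $\mathbb M$, it consists of the $Z\in\mathcal P(\omega)\cap N$ for which there are a $D$-large $R\in M$ and an $A\in\F$ such that $Z$ meets $t$ whenever $(t,H)\in R$ and $H\subset A$. An \emph{$\F$-extension} of $D$ is an ultrafilter $D'\in N$ of $N$ that includes $\C(D,\F)$.
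\end{definition}

In case $\mathbb M$ we also have $D\subset\C(D,\F)$, as is shown by the sets $\{(\{k\},\emptyset):k\in W\}$ for $W\in D$. In that case an $\F$-extension $D'$ satisfies
\begin{equation}\label{large}
(\forall Z\in D')(\forall A\in\F)(\exists(t,H)\in R)\quad t\subset Z\text{ and }H\subset A
\end{equation}
for each $D$-large $R\in M$, since otherwise $\omega\setminus Z\in\C(D,\F)$. Applying this to $\{(t,H)\in R:H\cap n=\emptyset\}$, we see that $R$ is $D'$-large. So in both cases $\C(D,\{\omega\})\subset\C(D',\{\omega\})$, when these families are computed in any larger model.

The next two lemmas are variants of results in \cite{BlS,BF} and of \cite[Lemma 3.7]{DS}.

\begin{lemma}\label{fip}
The family $\C(D,\F)$ has the finite intersection property.
\end{lemma}

\begin{proof}
In case $\mathbb L$, let $W\in D$ and $A\in\F$, and let $g_0,\dots,g_{m-1}\in M$ be $D$-unbounded. In $M$ choose $k_n\in W$ with $g_l(k_n)\geq n$ for all $l<m$. The sets $\{g_l(k_n):l<m\}$ form a test, so one of them is a subset of $A$.

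In case $\mathbb M$, suppose that $Z_0,\dots,Z_{m-1}$ are in $\C(D,\F)$, with witnesses $R_l$ and $A_l$, and that they have empty intersection. Choose $c:\omega\to m$ with $k\notin Z_{c(k)}$ for all $k$. Fix $n$. For each $c'\in m^\omega\cap M$ there are $l<m$ and $(t,H)\in R_l$ such that $H\cap n=\emptyset$ and $c'$ is constantly $l$ on $t$, because some fiber of $c'$ is in $D$. By compactness in $M$, a finite set $T_n$ of such triples $(l,t,H)$ suffices for all $c'$. Only finitely many values of $c'$ matter, so $T_n$ suffices for $c$ as well.

Choose the $T_n$ in $M$, and let $H_n$ be the union of the sets $H$ occurring in $T_n$. This is a test, so $H_n\subset\bigcap_{l<m}A_l$ for some $n$. Take $(l,t,H)\in T_n$ with $c$ constantly $l$ on $t$. Then $H\subset A_l$ and $t\cap Z_l=\emptyset$, a contradiction.
\end{proof}

\begin{lemma}\label{preserve}
If $D'$ is an $\F$-extension of $D$, then $\mathbb Q(D)<_M\mathbb Q(D')$. If $K$ is $\mathbb Q(D')$-generic over $N$, then each $A\in\F$ is thick over $M[K\cap\mathbb Q(D)]$.
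\end{lemma}

\begin{proof}
Consider case $\mathbb M$. Compatibility is the same in the two posets. Let $O\in M$ be dense open in $\mathbb M(D)$, let $\langle\dot H_n\rangle\in M$ name a test, and let $(s,Z)\in\mathbb M(D')$. Let $R$ be the set of pairs $(t,H)$ such that some $(s\cup t,W)\in O$ forces $\dot H_n=H$ for some $n$. It is $D$-large. Take $(t,H)\in R$ as in \eqref{large}, with its witness $W$. Then $(s\cup t,W\cap Z)$ extends both $(s,Z)$ and $(s\cup t,W)$. This proves both assertions.

In case $\mathbb L$, the relation $\mathbb L(D)<_M\mathbb L(D')$ holds for every ultrafilter $D'\supset D$, by a lemma of Shelah (see \cite[Lemma 3.6]{DS}). Let $\dot k\in M$ be an $\mathbb L(D)$-name of an integer. Say that $s\in\omega^{<\omega}$ \emph{decides} $\dot k$ if some condition of $\mathbb L(D)$ with stem $s$ does. The value is then unique. We claim that if $s$ does not decide $\dot k$, then some condition of $\mathbb L(D')$ with stem $s$ forces $\dot k\in A$.

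In $M$, give rank $0$ to the sequences that decide $\dot k$. Give any other $s$ the least rank $\xi$ such that, for $D$-many $n$, $s^\frown n$ has rank less than $\xi$. Every $s$ has a rank. Otherwise there is a condition with stem $s$ in which no node extending $s$ has a rank, and no extension of this condition decides $\dot k$.

We prove the claim by induction on the rank of $s$. Suppose first that, for $D$-many $n$, $s^\frown n$ decides $\dot k$, say with value $g(n)$. Since $s$ does not decide $\dot k$, the function $g$ is not constant on a member of $D$. So it is $D$-unbounded and $g^{-1}(A)\in D'$. Otherwise the induction hypothesis applies to $s^\frown n$ for $D$-many $n$. In either case, for $D'$-many $n$, some condition with stem $s^\frown n$ forces $\dot k\in A$. The union of these conditions proves the claim.

Now let $m\in\omega$, and let $\langle\dot k_{n,l}:n\in\omega,\ l<m\rangle\in M$ be names with $\dot k_{n,l}\geq n$. Let $T\in\mathbb L(D')$ have stem $s$. Let $H_n$ be the set of values of those $\dot k_{n,l}$ that $s$ decides. This is a test in $M$, so $H_n\subset A$ for some $n$. For each $l<m$, some condition with stem $s$ therefore forces $\dot k_{n,l}\in A$. The intersection of these conditions with $T$ forces $\{\dot k_{n,l}:l<m\}\subset A$.
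\end{proof}

\section{layered iterations}

Let $\rho$ be subadditive and defined at least on $[\delta]^2$. A function $r:\delta\to\kappa$ is a \emph{row} on $\delta$ if $\rho\restriction[\delta]^2$ remains subadditive when it is extended by giving $\{\alpha,\delta\}$ the value $r(\alpha)$. Thus $r_\beta=\rho(\cdot,\beta)$ is a row on $\beta$. For $i\leq\kappa$ put $N(r,i)=\{\alpha<\delta:r(\alpha)\leq i\}$. The two inequalities of subadditivity say exactly that
\begin{equation}\label{row}
N(r,i)\cap\beta=N(r_\beta,i)\quad\text{whenever }\beta\in N(r,i).
\end{equation}
The restriction of a row to an ordinal is a row, and so is the union of a chain of rows. The next definition is made by recursion, together with Lemma \ref{layers}.

\begin{definition}\label{layered}
A \emph{layered iteration} of length $\gamma\leq\lambda$ consists of a subadditive $\rho:[\gamma]^2\to\kappa$, a set $E\subset\gamma$, and names $\dot Q_{\beta,i}$ for $\beta<\gamma$ and $i\leq\kappa$.

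For a row $r$ on $\delta\leq\gamma$, let $P(r,i)$ be the finite support iteration of the $\dot Q_{\beta,i}$ with $\beta\in N(r,i)$. Here $\dot Q_{\beta,i}$ is a $P(r_\beta,i)$-name, which makes sense by \eqref{row}. Let $P_\delta$ be the iteration of all the $\dot Q_{\beta,\kappa}$ with $\beta<\delta$, so that $P_\delta=P(r,\kappa)$. Write $G_\delta$ for its generic filter and $M(r,i)$ for $V[G_\delta\cap P(r,i)]$. Each stage $\beta<\gamma$ must be of one of the following kinds.
\begin{enumerate}
\item \emph{$\beta\in E$.} For $j<\kappa$, a condition of $\mathbb H_{\beta,j}$ is a pair $(s,F)$, where $s\in2^{<\omega}$ and $F$ is a finite subset of $\{\alpha\in E\cap\beta:\rho(\alpha,\beta)=j+1\}$. It is extended by $(s',F')$ if $s\subset s'$, $F\subset F'$, and $s'(n)=0$ for all $n\in[|s|,|s'|)\cap\bigcup_{\alpha\in F}A_{\alpha,j}$. The set added by $\mathbb H_{\beta,j}$ is called $A_{\beta,j}$. The poset $Q_{\beta,i}$ is the finite support product of the $\mathbb H_{\beta,j}$ with $j<i$.
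\item \emph{A small stage.} For some $i_0<\kappa$, there is a $P(r_\beta,i_0)$-name $\dot Q$ of a poset on an ordinal less than $\kappa$, which $P_\beta$ forces to be ccc. The poset $Q_{\beta,i}$ is $Q$ for $i\geq i_0$, and it is trivial for $i<i_0$.
\item \emph{An ultrafilter stage.} There is a good sequence $\langle\dot D_i:i<\kappa\rangle$ for $r_\beta$, and $Q_{\beta,i}$ is $\mathbb Q(D_i)$ as computed in $M(r_\beta,i)$. Here $D_\kappa=\bigcup_{i<\kappa}D_i$.
\end{enumerate}
To explain (3), let $\F(r,i)\in M(r,i+1)$ be the family of finite intersections, including $\omega$, of the sets
\[A_{\alpha,i}\quad(\alpha\in E,\ r(\alpha)\leq i)\qquad\text{and}\qquad\omega\setminus A_{\alpha,i}\quad(\alpha\in E,\ r(\alpha)=i+1).\]
A sequence of $P(r,i)$-names $\dot D_i$ of ultrafilters is \emph{good} for $r$ if it is forced that $D_{i+1}$ is an $\F(r,i)$-extension of $D_i$, and that $D_j$ is an $\{\omega\}$-extension of $D_i$ whenever $i<j$.
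\end{definition}

For $\alpha<\beta$ in $E$, genericity gives
\begin{equation}\label{ad}
\rho(\alpha,\beta)=j+1\quad\Longrightarrow\quad A_{\alpha,j}\cap A_{\beta,j}\text{ is finite}.
\end{equation}

\begin{lemma}\label{layers}
Each $P_\delta$ is ccc. If $r$ is a row on $\delta$, then $P(r,i)\lessdot P(r,j)$ for $i<j\leq\kappa$, and $P_\delta=\bigcup_{i<\kappa}P(r,i)$. Hence each canonical $P_\delta$-name of a bounded subset of $\kappa$ is a $P(r,i)$-name for some $i<\kappa$.
\end{lemma}

\begin{proof}
We use induction on $\delta$. For each kind of stage $\beta<\delta$, the poset $Q_{\beta,\kappa}$ is ccc and is the union of the $Q_{\beta,i}$ with $i<\kappa$. Also $Q_{\beta,i}<_{M(r_\beta,i)}Q_{\beta,j}$ for $i<j\leq\kappa$. At an ultrafilter stage these facts follow from Lemma \ref{preserve}, since each real of $V[G_\beta]$ lies in some $M(r_\beta,i)$ with $i<\kappa$. Proposition \ref{matrix} now gives $P(r,i)\lessdot P(r,j)$. A condition of $P_\delta$ has finite support, and each of its entries mentions countably many conditions. By the ccc and the regularity of $\kappa$, it lies in some $P(r,i)$ with $i<\kappa$.
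\end{proof}

Let $r$ be a row on $\delta$ and let $\beta<\delta$. In $V[G_\delta]$ we put
\[P(r,i)/G_\beta=\{u\in P(r,i):u\restriction\beta\in G_\beta\}.\]
This set belongs to $M(r\restriction\beta,i)$ and includes $G_\delta\cap P(r,i)$. Each of its members lies in some $P_\delta$-generic filter that includes $G_\beta$.

\begin{lemma}\label{thick}
If $r$ is a row on $\delta$ and $i<\kappa$, then each member of $\F(r,i)$ is thick over $M(r,i)$.
\end{lemma}

\begin{proof}
We use induction on $\delta$. Let $\delta$ be a limit, and suppose that $A\in\F(r,i)$ includes no term of a test with $P(r,i)$-name $\langle\dot H_n\rangle$. Choose $\beta<\delta$ such that $A\in\F(r\restriction\beta,i)$ and a member of $G_\beta$ forces this failure. In $M(r\restriction\beta,i)$ choose $u_n\in P(r,i)/G_\beta$ and a test $\langle H'_n\rangle$ with $u_n\Vdash\dot H_n=H'_n$. By induction some $H'_n$ is a subset of $A$. A generic filter that includes $G_\beta\cup\{u_n\}$ gives a contradiction.

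Now let $\delta=\beta+1$, and put $M=M(r\restriction\beta,i)$ and $\F=\F(r\restriction\beta,i)$. Suppose first that $r(\beta)>i$, so that $M(r,i)=M$. The only possible new generator is $\omega\setminus A_{\beta,i}$. Given $A\in\F$, a test in $M$, and $(s,F)\in\mathbb H_{\beta,i}$, choose $n\geq|s|$ with $H_n\subset A$. Extending $s$ by zeros forces $H_n\subset A\setminus A_{\beta,i}$.

Suppose next that $r(\beta)\leq i$. By \eqref{row} for $i$ and $i+1$, we have $M=M(r_\beta,i)$ and $\F=\F(r_\beta,i)$. The members of $\F$ are thick over $M(r,i)$, by Lemma \ref{preserve} at an ultrafilter stage and by Lemma \ref{small} at the other stages. If $\beta\in E$, there is also the new generator $A_{\beta,i}$. It is $\mathbb H_{\beta,i}$-generic over the extension of $V[G_\beta]$ by $Q_{\beta,i}$, which includes $M(r,i)$. Take $A\in\F$, a test in $M(r,i)$, and $(s,F)\in\mathbb H_{\beta,i}$. The set $A\setminus\bigcup_{\alpha\in F}A_{\alpha,i}$ is in $\F$, so it includes $H_n$ for some $n\geq|s|$. Extending $s$ by ones on $H_n$ and zeros elsewhere forces $H_n\subset A\cap A_{\beta,i}$.
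\end{proof}

\begin{corollary}\label{good}
For each row $r$, each good sequence of length less than $\kappa$ can be continued to one of length $\kappa$.
\end{corollary}

\begin{proof}
At successor steps use Lemmas \ref{thick} and \ref{fip}. At a limit $j$, the families $\C(D_i,\{\omega\})$ for $i<j$, computed in $M(r,j)$, form a chain. By Lemma \ref{fip}, their union extends to an ultrafilter in $M(r,j)$.
\end{proof}

So a layered iteration of length $\gamma<\lambda$, with a row $r$ on $\gamma$, can be continued by a stage of any of the three kinds with $r_\gamma=r$. The next lemma takes the place of $\diamondsuit$.

\begin{lemma}\label{catch}
Consider a layered iteration of length $\lambda$ in which $E$ is cofinal. Assume that
\begin{itemize}
\item[$(*)$] for each cofinal $X\subset\lambda$, the successor ordinals among the values of $\rho$ on $[X]^2$ are cofinal in $\kappa$.
\end{itemize}
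Then $P_\lambda$ forces $\pi p(\U)\leq\kappa$ for every ultrafilter $\U$. In case $\mathbb M$ it also forces $\mathfrak b\leq\kappa$.
\end{lemma}

\begin{proof}
Fix $\alpha\in E$. Each real $x$ of the extension lies in $V[G_\delta]$ for some $\delta\in(\alpha,\lambda)$. For all large $i<\kappa$ we have $x\in M(r_\delta,i)$ and $\rho(\alpha,\delta)\leq i$. By Lemma \ref{thick}, $A_{\alpha,i}$ is then thick over a model containing $x$. It follows that $\{\omega\setminus A_{\alpha,i}:i\in J\}$ has no pseudo-intersection for any cofinal $J\subset\kappa$. In case $\mathbb M$, it also follows that for each $f\in\omega^\omega$ some $A_{\alpha,i}$ includes infinitely many of the intervals $[n,n+f(n)]$. The sets $A_{\alpha,i}$ are co-infinite, so the $\kappa$ many functions $n\mapsto\min\{k\geq n:k\notin A_{\alpha,i}\}$ form an unbounded family.

Suppose that $p$ forces $\pi p(\dot\U)>\kappa$. For each $\alpha\in E$, it then forces $A_{\alpha,i}\in\dot\U$ for all large $i$. By the ccc there is an $i_\alpha<\kappa$ such that $p$ forces this for all $i\geq i_\alpha$. The ordinal $i_\alpha$ has a constant value $i^*$ on some cofinal $X\subset E$. By $(*)$ there are $\alpha<\beta$ in $X$ and $j\geq i^*$ with $\rho(\alpha,\beta)=j+1$. This contradicts \eqref{ad}.
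\end{proof}

\section{$\pi p(\U)=\kappa=\mathfrak b$ and $\mathfrak s=\lambda$}

We begin with the obstruction, which is a theorem of ZFC.

\begin{lemma}\label{necessary}
If $\mathfrak b=\kappa$, $\mathfrak s=\mathfrak c=\lambda$, and $\pi p(\U)<\lambda$ for every ultrafilter $\U$, then $\Sub(\kappa,\lambda)$ holds.
\end{lemma}

\begin{proof}
Let $\langle g_j:j<\kappa\rangle$ be an unbounded, $\leq^*$-increasing sequence of strictly increasing functions. For a given $j$, put $n_0=0$ and $n_{k+1}=g_j(n_k)+1$, and let $f_j$ take the value $k$ on $[n_k,n_{k+1})$.

If $x,y\subset\omega$ are infinite, then $f_j[x]\cap f_j[y]$ is infinite for all large $j$. To see this, let $h$ be an increasing function such that each $[n,h(n))$ meets both $x$ and $y$. If $f_j[x]\cap f_j[y]$ is finite, then $n_{k+1}<h(n_k)$ for almost all $k$. For large $n\in[n_k,n_{k+1})$ we then have $g_j(n)<n_{k+2}<h(h(n))$. But $g_j\leq^*h\circ h$ for only boundedly many $j$.

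Write $\mathcal P(\omega)$ as the increasing union of subalgebras $\mathcal A_\alpha$, $\alpha<\lambda$, of size less than $\lambda$. Choose an infinite $x_\alpha$ that is not split by any $f_j^{-1}(A)$ with $j<\kappa$ and $A\in\mathcal A_\alpha$. Then
\[U^j_\alpha=\{A\in\mathcal A_\alpha:f_j[x_\alpha]\subset^*A\}\]
is an ultrafilter of the algebra $\mathcal A_\alpha$. If $\alpha<\beta$, the previous paragraph gives $U^j_\alpha=U^j_\beta\cap\mathcal A_\alpha$ for all large $j$. Let $\rho(\alpha,\beta)$ be the least $i$ such that this holds for all $j\geq i$.

Let $\alpha<\beta<\delta$. If $U^j_\beta$ is the restriction of $U^j_\delta$, then these two have the same restriction to $\mathcal A_\alpha$. So $\rho$ is subadditive. Suppose that $\rho$ is bounded by $j<\kappa$ on $[X]^2$, where $X$ is cofinal. Then $\U=\bigcup_{\alpha\in X}U^j_\alpha$ is an ultrafilter. Each of its subfamilies of size less than $\lambda$ is included in some $U^j_\alpha$, and so has the pseudo-intersection $f_j[x_\alpha]$. This contradicts $\pi p(\U)<\lambda$.
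\end{proof}

\begin{theorem}\label{B}
Assume $\lambda^{<\kappa}=\lambda$. The following are equivalent.
\begin{enumerate}
\item $\Sub(\kappa,\lambda)$.
\item Some ccc poset forces $\MA_{<\kappa}$, $\mathfrak b=\kappa$, $\mathfrak s=\mathfrak c=\lambda$, and $\pi p(\U)=\kappa$ for every ultrafilter $\U$.
\item Some ccc poset forces $\mathfrak b=\kappa$, $\mathfrak s=\mathfrak c=\lambda$, and $\pi p(\U)<\lambda$ for every ultrafilter $\U$.
\end{enumerate}
They also imply statement \textup{(2)} with $\mathfrak b=\lambda$ in place of $\mathfrak b=\kappa$.
\end{theorem}

\begin{proof}
Assume (1). Adding $1$ to all values of a witness gives a subadditive $\rho$ that satisfies $(*)$. Build a layered iteration of length $\lambda$ on this $\rho$ in which each kind of stage occurs cofinally often. Each $P_\beta$ has size at most $\lambda$, so there are at most $\lambda^{<\kappa}=\lambda$ canonical names of posets on ordinals less than $\kappa$. By Lemma \ref{layers}, any such $P_\beta$-name that is forced to be ccc may be used at a small stage $\beta$. The usual bookkeeping therefore makes $P_\lambda$ force $\MA_{<\kappa}$, and hence $\mathfrak p\geq\kappa$.

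An ultrafilter stage $\beta$ adds a pseudo-intersection of an ultrafilter of $V[G_\beta]$. So $P_\lambda$ forces $\mathfrak s=\mathfrak c=\lambda$. By Lemma \ref{catch}, it forces $\pi p(\U)=\kappa$ for all $\U$. In case $\mathbb M$ the same lemma gives $\mathfrak b=\kappa$, which proves (2). In case $\mathbb L$ dominating reals are added cofinally often, which proves the last assertion.

Clearly (2) implies (3). Assume (3). By Lemma \ref{necessary}, there is a name $\dot\rho$ of a witness to $\Sub(\kappa,\lambda)$. Let $\rho(\alpha,\beta)$ be the supremum of the possible values of $\dot\rho(\alpha,\beta)$. By the ccc it is less than $\kappa$. The two inequalities pass to suprema, so $\rho$ is subadditive. It is unbounded because $\dot\rho\leq\rho$ is forced.
\end{proof}

In $L$, the principle $\square(\lambda)$ holds unless $\lambda$ is weakly compact \cite{Je}. This gives the following.

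\begin{corollary}
If $\lambda$ is weakly compact, then every ccc extension with $\mathfrak b<\mathfrak s=\mathfrak c=\lambda$ has an ultrafilter $\U$ with $\pi p(\U)=\lambda$. If $V=L$, then the statements of Theorem \ref{B} hold exactly when $\lambda$ is not weakly compact.
\end{corollary}

\section{$\pi p(\U)=\kappa$ and $\mathfrak h=\lambda$}

In this section we work in case $\mathbb L$ and assume $\lambda^{<\kappa}=\lambda$. Let $\mathbb A$ be the set of layered iterations $\ba$ that have length $\gamma<\lambda$ and have at least one row on $\gamma$. We call such a row a row of $\ba$, and we order $\mathbb A$ by end-extension. If we append a stage to $\ba$ with $r_\gamma=r$, then the result is in $\mathbb A$, because $r\cup\{(\gamma,0)\}$ is a row.

\begin{lemma}\label{splice}
Let $r$ be a row of $\ba\in\mathbb A$, which has length $\gamma$. Let $\ba'\in\mathbb A$ be a proper extension of $\ba$ in which $r_\gamma=r$, let $r'$ be a row of $\ba'$, and let $r'(\gamma)\leq k<\kappa$. Put $r''(\alpha)=r(\alpha)$ for $\alpha<\gamma$, and $r''(\alpha)=\max\{r'(\alpha),k\}$ for $\alpha\geq\gamma$. Then $r''$ is a row of $\ba'$, and
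\[N(r'',i)=N(r,i)\text{ for }i<k,\qquad N(r'',i)=N(r',i)\text{ for }i\geq k.\]
\end{lemma}

\begin{proof}
The first equation is clear. The second holds because $N(r',i)\cap\gamma=N(r,i)$ for $i\geq r'(\gamma)$. Together they give \eqref{row}.
\end{proof}

We say that $r''$ is obtained by \emph{splicing at $k$}. A \emph{chain} is a sequence of conditions $\ba_\xi$, of lengths $\gamma_\xi$ and with rows $r^\xi$, that is built as follows. To get $\ba_{\xi+1}$, append to $\ba_\xi$ a stage with $r_{\gamma_\xi}=r^\xi$, and then extend arbitrarily in $\mathbb A$. To get $r^{\xi+1}$, splice $r^\xi$ with a row of $\ba_{\xi+1}$. At limits take unions. The rows $r^\xi$ extend one another, so a chain can be continued through all ordinals below $\lambda$.

\begin{lemma}\label{generic}
The poset $\mathbb A$ adds no sequences of ordinals of length less than $\lambda$. The union of its generic filter is a layered iteration of length $\lambda$ in which $E$ is cofinal and $(*)$ holds.
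\end{lemma}

\begin{proof}
A chain can start at any condition, reach any length below $\lambda$, and meet any fewer than $\lambda$ dense open sets. So no short sequences are added and the generic iteration has length $\lambda$. Canonical names of reals and the ccc are therefore unchanged, and the members of $\mathbb A$ remain layered iterations in the extension. By density, $E$ is cofinal.

Let $\ba_0$ force that $\dot X\subset\lambda$ is cofinal. Build a chain up to $\ba_\kappa$ in which $\ba_{\xi+1}$ forces $\alpha_\xi\in\dot X$ for some $\alpha_\xi\in[\gamma_\xi,\gamma_{\xi+1})$. Splice at a successor ordinal $k_\xi>\xi$ so large that $r^{\xi+1}(\alpha_\xi)=k_\xi$. Finally append a stage $\delta=\gamma_\kappa$ with $r_\delta=r^\kappa$. In a generic extension containing this condition, take $\beta\in X$ above $\delta$. Whenever $k_\xi>\rho(\delta,\beta)$, subadditivity gives $\rho(\alpha_\xi,\beta)=\rho(\alpha_\xi,\delta)=k_\xi$. This proves $(*)$.
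\end{proof}

To raise $\mathfrak h$, we carry a good sequence along a chain. The next lemma handles the limit steps.

\begin{lemma}\label{goodlimit}
Let $\langle\ba_\xi,r^\xi:\xi\leq\eta\rangle$ be a chain, where $\eta$ is a limit. For $\xi<\eta$, let $\langle\dot D^\xi_i:i<\kappa\rangle$ be good for $r^\xi$, and suppose that $D^\xi_i$ is forced to increase with $\xi$. Then there is a good sequence $\langle\dot D_i:i<\kappa\rangle$ for $r^\eta$ such that $D^\xi_i\subset D_i$ is forced for all $\xi$ and $i$.
\end{lemma}

\begin{proof}
Put $r=r^\eta$ and work in $V[G_{\gamma_\eta}]$. Let $F_i=\bigcup_{\xi<\eta}D^\xi_i$, which is in $M(r,i)$, and let $F=\bigcup_{i<\kappa}F_i$. We show that if $D\supset F_i$ is any ultrafilter in $M(r,i)$, then $F\cup\C(D,\F(r,i))$ has the finite intersection property. This suffices. We can then choose $D_i$ by recursion so that it includes $F_i$ and all earlier $D_j$, and so that $D_{i+1}\supset\C(D_i,\F(r,i))$.

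Suppose otherwise. Then there are $Z\in F$, $W\in D$, $A\in\F(r,i)$ and $D$-unbounded $g_0,\dots,g_{m-1}\in M(r,i)$ such that no $k\in Z\cap W$ has $g_l(k)\in A$ for all $l<m$. Fix $P(r,i)$-names $\dot W$ and $\dot g_l$. Choose $\xi<\eta$ and $j>i$ such that $Z\in D^\xi_j$, $A\in\F(r^\xi,i)$, and a member of $G_{\gamma_\xi}$ forces this failure.

In $M(r^\xi,i)$, let $W_n$ be the set of $k$ for which some member of $P(r,i)/G_{\gamma_\xi}$ forces $k\in\dot W$ and decides all the $\dot g_l(k)$, with values at least $n$. This set includes $\{k\in W:(\forall l<m)\ g_l(k)\geq n\}$, which is in $D$. Since $D^\xi_i\subset D$, we get $W_n\in D^\xi_i$.

Still in $M(r^\xi,i)$, for each $k\in W_0$ take the largest $n\leq k$ with $k\in W_n$, and choose a witness $u_k$. Let $g'_l(k)$ be the value that $u_k$ gives to $\dot g_l(k)$, and let $g'_l$ be $0$ outside $W_0$. We have $g'_l\geq n$ on $W_n\setminus n$, so each $g'_l$ is $D^\xi_i$-unbounded. By goodness, the preimage of $A$ under each $g'_l$ is in $D^\xi_{i+1}\subset D^\xi_j$. Hence some $k\in Z\cap W_0$ has $g'_l(k)\in A$ for all $l<m$. A generic filter that includes $G_{\gamma_\xi}\cup\{u_k\}$ gives a contradiction.
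\end{proof}

\begin{theorem}\label{Cthm}
Assume $\lambda^{<\kappa}=\lambda$. In a forcing extension with no new sequences of ordinals of length less than $\lambda$, there is a ccc poset forcing $\MA_{<\kappa}$, $\mathfrak h=\mathfrak c=\lambda$, and $\pi p(\U)=\kappa$ for every ultrafilter $\U$.
\end{theorem}

\begin{proof}
Force with $\mathbb A$, and let $P=P_\lambda$ come from the generic iteration. It is ccc and has size $\lambda$, so it forces $\mathfrak c\leq\lambda$. A canonical $P$-name of a ccc poset on an ordinal less than $\kappa$ lies in $V$ and is a $P_\gamma$-name for some $\gamma<\lambda$. Every later $P_\beta$ forces it to be ccc, so by genericity it is used at cofinally many small stages. Hence $P$ forces $\MA_{<\kappa}$. By Lemmas \ref{generic} and \ref{catch}, it also forces $\pi p(\U)=\kappa$ for all $\U$.

It remains to prove $\mathfrak h\geq\lambda$. Let $\nu<\lambda$, and let $\ba_0$ force that $\dot O_\xi$, for $\xi<\nu$, are $P$-names of dense open subsets of $([\omega]^{\aleph_0},\subset^*)$. We build a chain up to $\ba_\nu$, together with good sequences $\langle\dot D^\xi_i:i<\kappa\rangle$ for $r^\xi$ that increase with $\xi$. Corollary \ref{good} gives the first sequence, and Lemma \ref{goodlimit} handles the limits.

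At a successor step, append to $\ba_\xi$ the ultrafilter stage given by $r^\xi$ and $\langle\dot D^\xi_i:i<\kappa\rangle$. It adds a pseudo-intersection $x_\xi$ of $\bigcup_iD^\xi_i$. Since $\mathbb A$ adds no canonical names of reals, there are an extension $\ba_{\xi+1}$ and a $P_{\gamma_{\xi+1}}$-name $\dot y_\xi$ of an infinite subset of $x_\xi$ such that $\ba_{\xi+1}$ forces $\Vdash_P\dot y_\xi\in\dot O_\xi$. Take a row $r'$ of $\ba_{\xi+1}$. Splice at a limit ordinal $k$ so large that $\dot y_\xi$ is a $P(r',k)$-name.

For $i<k$ we have $i+1<k$. So by Lemma \ref{splice}, the rows $r^\xi$ and $r^{\xi+1}$ give the same model and the same family $\F$ at level $i$. We put $\dot D^{\xi+1}_i=\dot D^\xi_i$ for these $i$. Let $D^{\xi+1}_k$ be any ultrafilter of $M(r^{\xi+1},k)$ that contains $y_\xi$. Since $y_\xi\subset x_\xi$, it includes the earlier terms. Since $k$ is a limit, goodness asks nothing more of it. Continue the sequence by Corollary \ref{good}. For $i\geq k$ we have $y_\xi\in D^{\xi+1}_i$, and therefore $D^\xi_i\subset D^{\xi+1}_i$.

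Finally, append to $\ba_\nu$ the ultrafilter stage given by $r^\nu$ and $\langle\dot D^\nu_i:i<\kappa\rangle$. The pseudo-intersection added there is almost contained in every $y_\xi$. So the resulting condition of $\mathbb A$ forces that $P$ forces $\bigcap_{\xi<\nu}\dot O_\xi\neq\emptyset$.
\end{proof}

\end{document}
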